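\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
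\title[Random circuits on the complete graph]{Random circuits on the complete graph:\\ design times and cutoff profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random quantum circuit on $n$ qubits in which every step applies a Haar distributed gate to a uniformly chosen pair. For each fixed $k\ge2$, we prove that its convergence to a unitary $k$-design exhibits a cutoff, and we compute the limit profile. In relative error the cutoff occurs after $\frac56n\log n$ gates. The case $k=2$ settles a conjecture of Harrow and Mehraban, with the optimal constant. In diamond norm the cutoff occurs after $\frac5{12}n\log n$ gates, when about $n^{1/6}$ qubits are still untouched, and the profile is Gaussian. Both windows have size $n$, and $k$ only shifts the profile inside the window. The proof flattens the input and then works in $L^2$, loosely as Caputo, Quattropani and Sau do for repeated block averages.
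\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The simplest random quantum circuit on $n$ qubits is built one gate at a time: choose two qubits uniformly at random, and apply to them a Haar distributed element of $\mathrm U(4)$. The product of the gates converges in law to the Haar measure on $\mathrm U(2^n)$. This takes exponentially many steps, but the moments of a fixed order $k$ converge much sooner. Once they have done so, the circuit is called an approximate unitary \emph{$k$-design}. The approximation is usually measured either in \emph{additive error}, the analogue of the worst-case total variation distance, or in \emph{relative error}, the analogue of the $L^\infty$ distance.

How many gates are needed? Harrow and Mehraban \cite[Section 1.5]{HM} conjectured that, to leading order, $\frac53n\log n$ gates produce an approximate $2$-design. Dalzell, Hunter-Jones and Brand\~ao \cite{DHB} then showed that one particular second moment, the collision probability, equilibrates after $\frac56n\log n+O(n)$ gates. The design property is stronger, since it concerns all inputs, including those entangled across the $k$ copies and with a reference system. Moreover, the classical Markov chains behind these works are specific to $k=2$.

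We answer the question for every fixed $k\ge2$ and both notions of error, up to $o(n)$ gates. With $\kappa=\frac38k(k-1)$ and $\Phi$ the standard Gaussian distribution function, we prove that
\begin{align*}
\text{relative error after }\tfrac56\,n(\log n+\beta)\text{ gates}&\ \longrightarrow\ \exp(\kappa e^{-\beta})-1,\\
\text{additive error after }\tfrac5{12}\,n(\log n+\beta)\text{ gates}&\ \longrightarrow\ 2\Phi\big(\tfrac12\sqrt{\kappa e^{-\beta}}\big)-1
\end{align*}
(Theorems \ref{th:rel} and \ref{th:add}). Both limits follow from an explicit description of the $k$-th moment channel inside the cutoff window (Theorem \ref{th:channel}).

We borrow terminology and, loosely, a flattening strategy from the analysis of Repeated Block Averages by Caputo, Quattropani and Sau \cite{CQS}, which builds on \cite{CDSZ}. They resolve the mass into \emph{piles} that remember their history, and compute moments by following a few marked \emph{chunks}. They then cut the configuration at a threshold, so that what remains is flat enough for an $L^2$ estimate. The link with circuits is that a Haar gate averages the mean squared Pauli coefficients of an observable over blocks of size $15$, as is known from \cite{ODP,HL}. In our setting piles carry signed amplitudes, and the $k$ copies play the role of $k$ chunks. Three or more chunks stay together with smaller amplitude than two, and this is why the leading constant does not depend on $k$. A truncation argument flattens any input within $O(n)$ gates, after which we work in $L^2$. The new difficulties are that the weights are signed, that the inputs may be entangled, and that there are $k!$ equilibria.

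We close with an account of related work. Approximate designs were obtained from random circuits in \cite{HL} for $k=2$ and in \cite{BHH} for all $k$. Spectral gap estimates, now very precise in their dependence on $k$ \cite{CHH,BH}, yield bounds of order $n^2$ gates for fixed $k$. Logarithmic depth is achieved by circuits with a prescribed patch structure \cite{SHH,LL}. For the present model, the best bound we know in additive error is $e^{O(\log^*n)}\,n\log n$ gates, due to LaRacuente \cite{LaR}. For $k=2$, see also the numerical study \cite{BAC}, and \cite{HHRH} for the passage from collision probabilities to state designs. To our knowledge, no cutoff for unitary designs was known in this model, even for $k=2$. The operator in Lemma \ref{lem:chunks}, and the resulting $k$-independent asymptotics of the spectral gap, go back to the mean-field analysis of Brown and Viola \cite{BV}. Corrections of the form $\exp(ck(k-1))$ to the moments of output probabilities were predicted for shallow circuits in \cite{CCD,SML}; see \cite{BFG} for a large-$n$ computation in an all-to-all Brownian model.

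\section{Model and main results}\label{sec:results}
\subsection{The circuit and its moments}
Fix $k\ge2$. Constants $c,C>0$ may depend on $k$ and change from line to line, and $n$ is always sufficiently large. The $k$ copies of one qubit form a \emph{site}, with algebra $V=\mathrm{End}((\C^2)^{\otimes k})$ of dimension $d=4^k$. The algebra of all sites is $\cA=V^{\otimes n}$.

On every matrix algebra, $\tr$ is the \emph{normalized} trace, $\ip XY=\tr(X^*Y)$, and $\|X\|_p=(\tr|X|^p)^{1/p}$. We write $\tr_2$ for the normalized partial trace over a second tensor factor. A \emph{density} is a matrix $\rho\ge0$ with $\tr\rho=1$. Linear maps $D:\cA\to\cA$ are viewed as operators on the Hilbert space $(\cA,\ip\cdot\cdot)$, with norm $\|D\|$, adjoint $D^*$ and order $\le$. The map $Z\mapsto\ip XZY$ is denoted by $\kb YX$.

Let $\Gamma(X)=\E[U^{\otimes k}X(U^*)^{\otimes k}]$ for $X\in V\otimes V$, where $U$ is Haar distributed in $\mathrm U(4)$. This is an orthogonal projection. Writing $\Gamma_{ii'}$ for its action on the sites $i,i'$, the $k$-th moment channel of the circuit with $t$ gates is $M^t$, where
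\begin{equation}\label{eq:MH}
M=\binom n2^{-1}\sum_{i<i'}\Gamma_{ii'}=1-\frac2nH,\qquad H=\frac1{n-1}\sum_{i<i'}(1-\Gamma_{ii'}).
\end{equation}
Note that $0\le M\le1$. The semigroup $e^{-sH}$ is the continuous-time version, in which each site is updated at rate one. Two-qubit gates generate $\mathrm U(2^n)$ \cite{Bar}, so the projection $M^\infty$ onto $\ker H$ is the moment channel of the Haar measure.

A permutation $\sigma\in\mathfrak S_k$ of the copies is a real unitary element of $V$, and we set $\bs=\sigma^{\otimes n}$. By Schur--Weyl duality, the $\bs$ span $\ker H$. The left multiplications $\Lambda_\sigma X=\bs X$ are unitary and commute with $H$. Since $0\le\ip\sigma\pi\le\frac12$ for $\sigma\ne\pi$, inverting the Gram matrix gives
\begin{equation}\label{eq:haar}
M^\infty=\sum_{\sigma,\pi}\big(\IND_{\sigma=\pi}+O(2^{-n})\big)\kb\bs\bp .
\end{equation}

Write $D\preceq D'$ if $D'-D$ is completely positive. The relative and additive errors are
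\begin{align*}
d_{\rm rel}(t)&=\inf\{\eps\ge0:\ (1-\eps)M^\infty\preceq M^t\preceq(1+\eps)M^\infty\},\\
d_{\rm add}(t)&=\tfrac12\|M^t-M^\infty\|_\diamond ,
\end{align*}
where $\|\cdot\|_\diamond$ is the diamond norm. Both are non-increasing in $t$, because $M$ is a channel and $MM^\infty=M^\infty$. Non-integer times are rounded down.

\subsection{Cutoff phenomenon}
Two constants appear throughout:
\[
\gamma=\frac35,\qquad \kappa=\frac34\binom k2 .
\]

\begin{theorem}[Relative error]\label{th:rel}
For all $k\ge2$ and $\beta\in\R$,
\[
\lim_{n\to\infty}d_{\rm rel}\big(\tfrac56\,n(\log n+\beta)\big)=\exp(\kappa e^{-\beta})-1 .
\]
\end{theorem}

\begin{theorem}[Additive error]\label{th:add}
For all $k\ge2$ and $\beta\in\R$,
\[
\lim_{n\to\infty}d_{\rm add}\big(\tfrac5{12}\,n(\log n+\beta)\big)=2\Phi\big(\tfrac12\sqrt{\kappa e^{-\beta}}\big)-1 .
\]
\end{theorem}

By monotonicity, these profiles can be inverted.

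\begin{corollary}[Design times]
Fix $k\ge2$ and $\eps\in(0,1)$. The least $t$ with $d_{\rm rel}(t)\le\eps$ and the least $t$ with $d_{\rm add}(t)\le\eps$ are, respectively,
\[
\frac56\,n\log\frac{\kappa n}{\log(1+\eps)}+o(n),\qquad
\frac5{12}\,n\log\frac{\kappa n}{4\,\Phi^{-1}(\frac{1+\eps}2)^2}+o(n).
\]
\end{corollary}

Errors that vanish with $n$ are covered by the next bound.

\begin{proposition}\label{pr:uniform}
For all $n$ large enough and all $t\ge\frac56n\log n+1$,
\[
d_{\rm rel}(t)\le C\big(ne^{-6t/(5n)}\big)^{1-9/\sqrt n}.
\]
\end{proposition}

\begin{remark}
It takes $\frac12n\log n$ gates to touch every qubit. At the time in Theorem \ref{th:add}, the number of untouched qubits is of order $n^{1/6}$. Thus a fixed number of parallel uses of the circuit cannot detect them.
\end{remark}

\begin{remark}
The order $k$ is fixed in all our results. Some constants come from compactness arguments, and we make no claim for $k$ growing at a prescribed rate.
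\end{remark}

\subsection{The moment channel inside the window}\label{sec:channel}
The \emph{kernel} of a map $D$ is $K(D)=\sum_X\overline X\otimes D(X)\in\cA\otimes\cA$, where $X$ runs over any orthonormal basis. It is a positive multiple of the Choi matrix, so $D\succeq0$ if and only if $K(D)\ge0$. In particular, $K(\id)$ is a density of norm $4^{kn}$. For densities $X,Y$ one has $|\ip Y{DX}|\le\|K(D)\|_\infty$.

Put $\widetilde H=H\otimes\id+\id\otimes H$. From $K(\kb YX)=\overline X\otimes Y$, and since $H$ commutes with complex conjugation, we get
\begin{equation}\label{eq:kernel}
K(\Lambda_\sigma D\Lambda_\pi^{-1})=(\bp\otimes\bs)K(D),\qquad K(e^{-sH}De^{-sH})=e^{-s\widetilde H}K(D).
\end{equation}
Our substitute for the worst-case $L^2$ distance of a Markov chain is
\[
\cN(D)=\|K(D^*D)\|_\infty^{1/2}.
\]
This is the completely bounded norm from $L^1$ to Pisier's operator Hilbert space \cite{Pis}. We only need the following properties, which are proved in Appendix \ref{app}. A \emph{measurement} is a finite family of matrices $F_y\ge0$ with sum $1$.

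\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item[(a)] $\cN$ is a norm. It satisfies $\cN(BD)\le\|B\|\,\cN(D)$, $\cN(D\Lambda_\sigma)=\cN(D)$ and $\|D\|_\diamond\le\cN(D)$.
\item[(b)] $\|K(D^*D')\|_\infty\le4\,\cN(D)\,\cN(D')$.
\item[(c)] $\cN(\kb YX)=\|Y\|_2\|X\|_\infty$. If $(F_y)$ is a measurement, then $\cN(\sum_y\kb{Y_y}{F_y})\le\max_y\|Y_y\|_2$.
\item[(d)] If $K(D)$ is Hermitian and $-G\le K(D)\le G$, then $\|D\|_\diamond\le\|\tr_2G\|_\infty$.
\end{enumerate}
\end{lemma}

Let $\mathsf p_1,\mathsf p_2,\mathsf p_3$ be the Pauli matrices, and let $\cJ$ be the set of unordered pairs of copies. For $j\in\cJ$, let $\Omega_j\in V$ be the matrix $\sum_\mu\mathsf p_\mu\otimes\mathsf p_\mu$ acting on the pair $j$. It is real, and it equals $1$ on symmetric vectors and $-3$ on the singlet. The $\Omega_j/\sqrt3$ are orthonormal.

Consider the following experiment. Choose uniformly at random disjoint sets of $\lfloor n/|\cJ|\rfloor$ sites, one for each $j\in\cJ$. Measure $\Omega_j/3$ at every site of the $j$-th set, and record only the averages $y_j\in[-1,\frac13]$ of the results. This defines a measurement $(F_y)$ made of real matrices. Given $\lambda>0$, associate with the outcome $y=(y_j)_{j\in\cJ}$ the product density
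\begin{equation}\label{eq:rho}
\rho_y=\Big(1+\sqrt{\lambda/n}\;a(y)\Big)^{\otimes n},\qquad a(y)=\sum_{j\in\cJ}\frac{y_j}{1-y_j}\,\Omega_j .
\end{equation}
Since $|y_j/(1-y_j)|\le\frac12$, we have
\begin{equation}\label{eq:max}
\|a(y)\|_2^2\le\kappa,\quad\text{with equality at }y^*=(\tfrac13,\dots,\tfrac13).
\end{equation}

\begin{theorem}[Limiting channel]\label{th:channel}
Let $t=t(n)$ satisfy $ne^{-12t/(5n)}\to\lambda\in(0,\infty)$. Then
\[
\cN(M^t-D_\lambda)\longrightarrow0,\qquad\text{where}\quad D_\lambda=\sum_{\sigma\in\mathfrak S_k}\sum_y\kb{\bs\rho_y}{\bs F_y}.
\]
\end{theorem}

Replacing $\rho_y$ by $1$ gives back the Haar channel \eqref{eq:haar}. So the only additional information that the circuit retains about its input is the fraction of singlets in each pair of copies.

\subsection{Outline of the paper}
Section \ref{sec:piles} analyzes chunks that occupy few sites. Section \ref{sec:local} shows that every slow mode of $H$ is essentially made of such configurations. Section \ref{sec:flat} contains the truncation argument and the proof of Proposition \ref{pr:uniform}. Theorem \ref{th:channel} is proved in Section \ref{sec:proof-channel}, and the two profiles are derived from it in Section \ref{sec:profiles}.

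\section{Piles \& chunks}\label{sec:piles}
\subsection{Pile-chunk dynamics}
Consider one copy of the circuit acting on a Pauli string. A gate fixes the string if it is trivial on both qubits. Otherwise the gate splits it into $15$ strings, with real amplitudes whose squares add up to one. Following \cite{CQS}, we call the resulting fragments \emph{piles}, the mass of a pile being its squared amplitude. A $k$-th moment is then a sum over $k$-tuples of piles, which we think of as marked by $k$ \emph{chunks}. A chunk occupies the sites where its string is nontrivial.

As long as few sites are occupied, a gate that meets the chunks typically joins an occupied site to an empty one. The part that stays on the occupied site is described by the self-adjoint operator
\[
Aa=\tr_2\Gamma(a\otimes1),\qquad a\in V_0:=\{a\in V:\tr a=0\}.
\]
The swap of two qubits belongs to $\mathrm U(4)$, so $A$ also describes the part that moves entirely to the empty site. Let $\cW=\mathrm{span}\{\Omega_j:j\in\cJ\}$.

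\begin{lemma}[Chunks travel in pairs]\label{lem:chunks}
The operator $A$ equals $\frac15$ on $\cW$, and its norm on $V_0\ominus\cW$ is strictly smaller than $\frac15$.
\end{lemma}
\begin{proof}
Let $T$ be the random $3\times3$ matrix $T_{\mu\nu}=\tr[(\mathsf p_\mu\otimes1)U(\mathsf p_\nu\otimes1)U^*]$. It is a block of an orthogonal $15\times15$ matrix, hence a contraction, and $|Tv|^2$ is the mass that the unit vector $v$ leaves on its own site. Decompose $V_0=\bigoplus_{\emptyset\ne I\subset[k]}(\C^3)^{\otimes I}$ according to the set $I$ of chunks present. On a summand with $|I|=r$, the operator $A$ acts as $\E[T^{\otimes r}]$.

Schur orthogonality gives $\E[T]=0$ and $\E[T_{\mu\nu}T_{\mu'\nu'}]=\frac1{15}\IND_{\mu=\mu'}\IND_{\nu=\nu'}$. Hence $A=0$ when $r=1$, and $A$ is $\frac15$ times the projection onto $\Omega_I$ when $r=2$. Also $\E[|T|^2]=\frac15\id$.

Let $r\ge3$. Since $T^*$ has the law of $T$, polar decomposition and Cauchy--Schwarz give $\|\E[T^{\otimes r}]\|\le\|\E[|T|^{\otimes r}]\|$. The arithmetic-geometric mean inequality, applied to the $r$ commuting tensor factors, bounds the latter by $\|\E[|T|^r]\|\le\|\E[|T|^3]\|$. The gate $\exp(\frac{\mathrm i\pi}4\mathrm{SWAP})$ has $T=\frac12\id$. Thus $|T|^2-|T|^3\ge0$ is positive definite with positive probability, and $\|\E[|T|^3]\|<\frac15$.
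\end{proof}

We shall also need to know which product vectors are stationary.

\begin{lemma}\label{lem:fixed}
If $v\in V$ and $\Gamma(v\otimes v)=v\otimes v$, then $v$ is a multiple of some $\sigma\in\mathfrak S_k$. If $v$ is also a density, then $v=1$.
\end{lemma}
\begin{proof}
We may take $\|v\|_2=1$. Then $M^\infty v^{\otimes n}=v^{\otimes n}$ for every $n$. If $|\ip\sigma v|<1$ for all $\sigma$, this contradicts \eqref{eq:haar} as $n\to\infty$. For the last claim, a permutation $\sigma\ne1$ has two distinct eigenvalues of modulus one, so no multiple of it is a density.
\end{proof}

\subsection{The number of occupied sites}
Tensor products of Pauli matrices and identities form an orthonormal basis $P=P_1\otimes\dots\otimes P_n$ of $\cA$, with $P_i\in V$. The \emph{level} $|P|$ is the number of sites with $P_i\ne1$. Let $Q_l$ be the orthogonal projection onto level $l$, and put $c_l=l^{3/2}/\sqrt n$.

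\begin{lemma}\label{lem:levels}
We have $Q_lHQ_{l'}=0$ if $|l-l'|\ge2$, and
\[
Q_lHQ_l\ge(\gamma l-c_l)\,Q_l,\qquad\|Q_{l+1}HQ_l\|\le c_l .
\]
\end{lemma}
\begin{proof}
The projection $h=1-\Gamma$ annihilates $1\otimes1$. With respect to the number of occupied sites in $V\otimes V$, its only nonzero blocks are therefore $h_{11},h_{12},h_{21},h_{22}$. They satisfy $0\le h_{22}\le1$ and $\|h_{21}\|\le\frac12$. For $a,b\in V_0$,
\begin{equation}\label{eq:h11}
h_{11}(a\otimes1+1\otimes b)=\big(a-A(a+b)\big)\otimes1+1\otimes\big(b-A(a+b)\big).
\end{equation}
By Lemma \ref{lem:chunks}, $h_{11}\ge1-\frac25=\gamma$. At level $l$ there are $l(n-l)$ pairs with exactly one occupied site. This gives the lower bound $\gamma l(n-l)/(n-1)\ge\gamma l-c_l$.

At level $l+1$ there are $\binom{l+1}2$ pairs with two occupied sites. Cauchy--Schwarz in the sum over pairs then yields
\[
\|Q_{l+1}HQ_l\|\le\frac1{2(n-1)}\Big(l(n-l)\tbinom{l+1}2\Big)^{1/2}\le c_l .\qedhere
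\]
\end{proof}

For a multi-index $\alpha=(\alpha_j)_{j\in\cJ}$ with $|\alpha|=l$, consider the $\nu_\alpha=n!/((n-l)!\,\alpha!)$ ways of placing $\alpha_j$ copies of $\Omega_j/\sqrt3$, for each $j$, on distinct sites. Let $O_\alpha\in\cA$ be the average of these placements, so that $\|O_\alpha\|_2^2=1/\nu_\alpha$. The orthogonal projection onto the span of these vectors is
\[
\Theta_l=\sum_{|\alpha|=l}\nu_\alpha\kb{O_\alpha}{O_\alpha}\le Q_l .
\]

\begin{lemma}[Slowest modes of a level]\label{lem:modes}
There exists $\eta>0$ such that, for every fixed $l\ge1$,
\[
\|(H-\gamma l)\Theta_l\|=O(n^{-1/2}),\qquad\big\|\IND\{H\le\gamma l+\eta\}\,(Q_l-\Theta_l)\big\|=O(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
On level $l$, the blocks $h_{22}$ contribute $O(1/n)$ to $H$, and the blocks $h_{12},h_{21}$ contribute $O(n^{-1/2})$. The component of $O_\alpha$ in which exactly one of two given sites is occupied is a sum of terms $(a\otimes1+1\otimes a)\otimes X$ with $a\in\cW$. By \eqref{eq:h11}, $h_{11}$ multiplies it by $\gamma$. Summing over pairs proves the first estimate.

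Symmetrization embeds level $l$ isometrically in $(V_0\otimes\C^n)^{\otimes l}$, where $\C^n$ records the position of an occupied site. Call this embedding $\iota$, and let $J$ be the projection onto the constants in $\C^n$. By \eqref{eq:h11},
\[
Q_lHQ_l=\iota^*\Big(\sum_{q=1}^l\big(1-A\otimes(1+J)\big)_q\Big)\iota+O(1/n).
\]
By Lemma \ref{lem:chunks}, $1-A\otimes(1+J)$ equals $\gamma$ on $\cW\otimes\operatorname{Ran}J$. On the orthogonal complement it is at least $\gamma+3\eta$, for some $\eta=\eta(k)>0$. The map $\iota^*$ sends $(\cW\otimes\operatorname{Ran}J)^{\otimes l}$ into $\operatorname{Ran}\Theta_l$. Hence $\Theta'=Q_l-\Theta_l$ satisfies $\Theta'H\Theta'\ge(\gamma l+2\eta)\Theta'$.

Moreover, $\|\Theta'H(1-\Theta')\|=O(n^{-1/2})$ by Lemma \ref{lem:levels} and the first estimate. With $\Pi=\IND\{H\le\gamma l+\eta\}$, the identity $\Theta'H\Pi=\Theta'\Pi\,H\Pi$ gives
\[
(\gamma l+2\eta)\|\Theta'\Pi\|\le(\gamma l+\eta)\|\Theta'\Pi\|+O(n^{-1/2}).\qedhere
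\]
\end{proof}

\subsection{Asymptotics for the first $O(n)$ gates}
Let $W$ be a matrix algebra, and let $\rho_n\in W^{\otimes n}$ be densities invariant under permutations of the sites. We say that $\rho_n$ \emph{has limit} $\fm$ if, for every $l$, its $l$-site marginal converges to $\int\omega^{\otimes l}\,\fm(d\omega)$. Here $\fm$ is a probability measure on the densities of $W$. The quantum de Finetti theorem \cite{Sto,HuM} states that every consistent, permutation invariant family of marginals has this form. Hence every such sequence has a subsequence with a limit.

For $u,v\in V$, put $u\circ v=\tr_2\Gamma(u\otimes v)$. This product is commutative and satisfies $\|u\circ v\|_2\le\|u\|_2\|v\|_2$. Also $1\circ1=1$, and $a\circ1=Aa$ for $a\in V_0$. We use the following equations, for densities $u_s\in V$ and $\omega_s\in V\otimes V$:
\begin{align}
\dot u_s&=u_s\circ u_s-u_s,\label{eq:flow}\\
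\dot\omega_s&=\big[(\,\cdot\circ u_s)\otimes\id+\id\otimes(\,\cdot\circ v_s)\big]\omega_s-2\omega_s.\label{eq:flow2}
\end{align}
In \eqref{eq:flow2}, $u_s$ and $v_s$ are the two marginals of $\omega_s$, and each of them solves \eqref{eq:flow}. The next lemma is the usual propagation of chaos; see \cite{McK} for the tree representation and \cite{CCL} for quantum Kac models.

\begin{lemma}\label{lem:chaos}
Fix $s\ge0$. If $\rho_n\in V^{\otimes n}$ has limit $\fm$, then the limit of $e^{-sH}\rho_n$ is the image of $\fm$ under $u_0\mapsto u_s$. The same holds in $(V\otimes V)^{\otimes n}$, with $e^{-s\widetilde H}$ and $\omega_0\mapsto\omega_s$.
\end{lemma}
\begin{proof}
Starting from $l$ given sites, explore the updates backwards in time, adding the partner of every update that involves an explored site. The number of explored sites is dominated by a Yule process. So, with probability $1-O(1/n)$, no update joins two explored sites, and the exploration converges in total variation to $l$ independent Yule trees.

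Given the forest, the marginal at time $s$ is obtained from the marginal of $\rho_n$ on the leaves by applying $\tr_2\Gamma$ at every branching. If the leaves are in a product state with factor $u_0$, the mean state of each root solves
\begin{equation}\label{eq:wild}
u_s=e^{-s}u_0+\int_0^se^{-(s-r)}\,u_r\circ u_r\,dr ,
\end{equation}
which is \eqref{eq:flow}. Integrating against $\fm$ proves the claim. For $\widetilde H$ the argument is the same, with two types of updates, one for each factor.
\end{proof}

Set $y_j(u)=\frac13\tr(\Omega_ju)\in[-1,\frac13]$. Let $\xi=\sum_{P\ne1}\overline P\otimes P\in V_0\otimes V_0$, where the sum is over the Pauli basis of a single site.

\begin{lemma}\label{lem:flow}
Uniformly in the initial densities,
\[
\|u_s-1\|_2\le Ce^{-\gamma s},\qquad|\tr(\omega_s\xi)|\le Ce^{-2\gamma s},\qquad\lim_{s\to\infty}e^{\gamma s}y_j(u_s)=\frac{y_j(u_0)}{1-y_j(u_0)} .
\]
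\end{lemma}
\begin{proof}
Let $\mathrm{Ent}(u)=\tr(u\log u)$. Both marginals of $\Gamma(u\otimes u)$ equal $u\circ u$. Subadditivity of the von Neumann entropy and convexity therefore give
\[
\mathrm{Ent}(u\circ u)\le\tfrac12\mathrm{Ent}(\Gamma(u\otimes u))\le\mathrm{Ent}(u).
\]
By strict convexity and Lemma \ref{lem:fixed}, the last inequality is strict unless $u=1$. By \eqref{eq:wild} and convexity, the upper right derivative of $\mathrm{Ent}(u_s)$ is at most $\mathrm{Ent}(u_s\circ u_s)-\mathrm{Ent}(u_s)$. Compactness now shows that $u_s\to1$ uniformly in $u_0$.

The vector $z=u_s-1\in V_0$ solves $\dot z=-(1-2A)z+z\circ z$. Hence $\frac d{ds}\|z\|_2\le-\gamma\|z\|_2+\|z\|_2^2$, and the first bound follows.

The difference $\omega_s-u_s\otimes v_s$ lies in $V_0\otimes V_0$ and solves \eqref{eq:flow2}, viewed as a linear equation with the same $u_s,v_s$. The maps $\cdot\circ u_s$ and $\cdot\circ v_s$ preserve $V_0$, where they have norm at most $\frac15+Ce^{-\gamma s}$. So this difference is $O(e^{-8s/5})$. Since $\tr((u_s\otimes v_s)\xi)=\tr(((u_s-1)\otimes(v_s-1))\xi)$, the second bound follows from the first.

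Finally, $\Gamma$ spreads each of the three terms of $\Omega_j\otimes1$ evenly over a block of $15$ strings:
\[
\Gamma(\Omega_j\otimes1)=\tfrac15\big((1+\Omega_j)\otimes(1+\Omega_j)-1\big).
\]
Thus $y=y_j(u_s)$ solves $\dot y=-\gamma y(1-y)$. Its solution is $e^{-\gamma s}y(0)/(1-y(0)+e^{-\gamma s}y(0))$.
\end{proof}

Define
\[
w(x)=(n/x)^{x/2},\quad w(0)=1,\qquad\varphi_\alpha(y)=\prod_{j\in\cJ}\Big(\frac{\sqrt3\,y_j}{1-y_j}\Big)^{\alpha_j}.
\]
The function $w$ is increasing on $[0,n/e]$, and $\binom nl\le e^lw(l)^2$. Writing $\xi_i$ for $\xi$ at site $i$, we have by \eqref{eq:kernel}
\begin{equation}\label{eq:KQ}
\cN(Q_le^{-sH})^2=\|e^{-s\widetilde H}K(Q_l)\|_\infty,\qquad K(Q_l)=\sum_{i_1<\dots<i_l}\xi_{i_1}\cdots\xi_{i_l}.
\end{equation}

\begin{corollary}\label{cor:tree}
There is a constant $C$ such that, for all fixed $l$, $s$ and $\alpha$,
\begin{gather}
\limsup_{n\to\infty}\frac{\cN(Q_le^{-sH})}{w(l)}\le(Ce^{-\gamma s})^l,\label{eq:tree1}\\
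\lim_{s\to\infty}\limsup_{n\to\infty}\Big\|e^{\gamma s|\alpha|}e^{-sH}O_\alpha-\sum_y\varphi_\alpha(y)F_y\Big\|_\infty=0.\label{eq:tree2}
\end{gather}
\end{corollary}
\begin{proof}
The norm of a Hermitian, permutation invariant matrix $X_n$ equals $|\tr(\rho_nX_n)|$ for some permutation invariant density $\rho_n$. Passing to a subsequence, we may assume that $\rho_n$ has a limit $\fm$.

For $X_n=\binom nl^{-1}e^{-s\widetilde H}K(Q_l)$, Lemma \ref{lem:chaos} gives $\tr(\rho_nX_n)\to\int\tr(\omega_s\xi)^l\,\fm(d\omega_0)$. Lemma \ref{lem:flow} then yields \eqref{eq:tree1}.

Let now $X_n$ be the matrix in \eqref{eq:tree2}. By the method of moments, the law of the outcome $y$ in the state $\rho_n$ converges to the law of $y(u_0)$ under $\fm$. Hence
\[
\tr(\rho_nX_n)\longrightarrow\int\Big(\prod_j\big(\sqrt3\,e^{\gamma s}y_j(u_s)\big)^{\alpha_j}-\varphi_\alpha(y(u_0))\Big)\fm(du_0).
\]
By Lemma \ref{lem:flow}, the integrand vanishes uniformly as $s\to\infty$.
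\end{proof}

\section{Localization of the slow modes}\label{sec:local}
Levels can be counted from any of the $k!$ equilibria. We write
\[
Q_{\sigma,l}=\Lambda_\sigma Q_l\Lambda_\sigma^{-1},\qquad S_{\sigma,\ell}=\sum_{0\le l\le\ell}Q_{\sigma,l},\qquad S_\ell=\sum_\sigma S_{\sigma,\ell},
\]
so that $S_{-1}=0$. The operator $N_\sigma=\sum_llQ_{\sigma,l}$ is the sum over all sites of the one-site projection $1-\kb\sigma\sigma$.

\subsection{A macroscopic estimate}
\begin{lemma}\label{lem:macro}
Let $0<\delta\le\frac1{100}$ and $L=\lfloor\delta n\rfloor$. Then $\|S_{\sigma,L}S_{\pi,L}\|\le(4/5)^n$ for $\sigma\ne\pi$. Moreover, there exists $c_*=c_*(k,\delta)>0$ such that $\frac1nH+S_L\ge c_*$ for all large $n$.
\end{lemma}
\begin{proof}
The operator $10^{-N_\sigma}10^{-N_\pi}$ is the $n$-th tensor power of an operator of norm at most $\frac12+\frac2{10}+\frac1{100}<\frac34$. Therefore $\|S_{\sigma,L}S_{\pi,L}\|\le10^{2L}(3/4)^n\le(4/5)^n$.

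Suppose that the second claim fails. Along a subsequence there are then unit vectors $X_n\in\cA$ with $\frac1n\ip{X_n}{HX_n}\to0$ and $\ip{X_n}{S_LX_n}\to0$. Regard $X_n$ as a pure state of $n$ systems, each with Hilbert space $V$, and average this state over permutations of the sites. The two expectations are unchanged. By the de Finetti theorem with $W=\mathrm{End}(V)$, we may assume that these states have a limit $\fm$.

The first condition says that, for $\fm$-almost every $\omega$, the projection $1-\Gamma$ has expectation zero in $\omega\otimes\omega$. Every $v\in\operatorname{Ran}\omega$ then satisfies $\Gamma(v\otimes v)=v\otimes v$. By Lemma \ref{lem:fixed}, the subspace $\operatorname{Ran}\omega$ is one of the lines $\C\sigma$.

By the method of moments, the law of $N_\sigma/n$ converges to the law, under $\fm$, of the expectation of $1-\kb\sigma\sigma$ in $\omega$. Hence $\liminf\ip{X_n}{S_{\sigma,L}X_n}\ge\fm(\operatorname{Ran}\omega=\C\sigma)$. Summing over $\sigma$ gives $\liminf\ip{X_n}{S_LX_n}\ge1$, a contradiction.
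\end{proof}

\subsection{Decay across levels}
It is convenient to parametrize the bottom of the spectrum by an effective number $x$ of occupied sites. For real $0\le x\le\delta_0n$, where $\delta_0=10^{-5}$, set
\[
\cE(x)=\gamma x-5x^{3/2}/\sqrt n,\qquad\Pi_x=\IND\{H\le\cE(x)\}.
\]
On this range $\frac12\le\cE'\le\gamma$. The following is a discrete estimate of Agmon type. Put $C_0=2e^8$.

\begin{proposition}\label{pr:local}
For every sufficiently small $\delta>0$ there are $\delta_1,\delta_2,C>0$, depending on $k$ and $\delta$, such that the following holds with $L=\lfloor\delta n\rfloor$. For all $0\le x\le\delta_1n$:
\begin{enumerate}
\item[(a)] $\|Q_{\sigma,l}\Pi_x\|\le C_0^l\,w(x)/w(l)$ for all $\sigma$ and all $0\le l\le L$;
\item[(b)] $\|(1-S_L)\Pi_x\|\le e^{-\delta_2n}$;
\item[(c)] $H$ has at most $C(x+1)^{d^2}$ distinct eigenvalues in $[0,\cE(x)]$.
\end{enumerate}
Moreover, $H$ has no eigenvalue in $(0,\cE(1)]$.
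\end{proposition}
\begin{proof}
(a) The number $b_l=\|Q_{\sigma,l}\Pi_x\|$ does not depend on $\sigma$. We have $Q_lH\Pi_x=Q_l\Pi_x\,H\Pi_x$. Expanding the left side with Lemma \ref{lem:levels}, we find
\[
(\gamma l-c_l)\,b_l\le\cE(x)\,b_l+c_{l-1}b_{l-1}+c_lb_{l+1},\qquad l\ge1 .
\]
Let $L_0=\lfloor\delta_0n\rfloor$. Since $\gamma l-c_l=\cE(l)+4c_l$, it follows that
\begin{equation}\label{eq:rec}
\big(4c_l+\tfrac12(l-x)\big)b_l\le c_{l-1}b_{l-1}+c_lb_{l+1},\qquad\max(x,1)\le l\le L_0 .
\end{equation}
So $b_l\le q_l(b_{l-1}+b_{l+1})$ for $x<l\le L_0$, where $q_l=c_l/(4c_l+\frac12(l-x))\le\frac14$. Downward induction from $b_{L_0}\le1$ gives $b_l\le2q_lb_{l-1}+2^{l-L_0}$. Iterating this,
\[
b_l\le\prod_{x<i\le l}2q_i+2^{l+1-L_0}.
\]
Let $m=\lfloor x\rfloor$ and $\theta=m+1-x\in(0,1]$. The first factor is at most $\min(1,4c_l/\theta)\le(4c_l/\theta)^\theta$. For $i\ge m+2$ we have $2q_i\le4c_l/(i-m-1)$. As $c_l=l\sqrt{l/n}$, the product is at most
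\[
\Big(\frac ln\Big)^{(l-x)/2}\Big(\frac{4l}\theta\Big)^\theta\frac{(4l)^{l-m-1}}{(l-m-1)!}\le e^{8l}\Big(\frac ln\Big)^{(l-x)/2}.
\]
If $\delta$ is small, then $2^{l+1-L_0}\le(l/n)^{l/2}$ for $1\le l\le L+1$. We conclude that
\begin{equation}\label{eq:agmon}
b_l\le C_0^l\,(l/n)^{(l-x)/2},\qquad x<l\le L+1 .
\end{equation}
This implies (a) for $l>x$, while for $l\le x$ the claim is trivial. Taking also $(2\delta)^{1/4}\le1/(2C_0)$, we obtain
\begin{equation}\label{eq:geom}
b_l\le2^{-l},\qquad2x\le l\le L+1 .
\end{equation}

(b) Take $c_*$ from Lemma \ref{lem:macro} and $\delta_1=\min(\delta/3,c_*/2)$. The operator $R=(1-S_L)\Pi_x$ satisfies
\[
(H+nS_L)R=R\,H\Pi_x-[H,S_L]\Pi_x-n\sum_{\sigma\ne\pi}S_{\sigma,L}S_{\pi,L}\Pi_x .
\]
By Lemma \ref{lem:levels}, $[H,S_{\sigma,L}]=Q_{\sigma,L+1}HQ_{\sigma,L}-Q_{\sigma,L}HQ_{\sigma,L+1}$. The last two terms above are thus exponentially small, by \eqref{eq:geom} and Lemma \ref{lem:macro}. Hence $c_*n\|R\|\le\frac12c_*n\|R\|+e^{-cn}$, which proves (b).

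(c) By (b) and \eqref{eq:geom}, we can choose $\ell\le2x+C$ with $\|(1-S_\ell)\Pi_x\|\le\frac14$. By Lemma \ref{lem:macro}, $\|S_\ell\|\le\frac54$. If $B$ is a function of $H$ with $B=B\Pi_x$, then $\|B-S_\ell BS_\ell\|\le\frac9{16}\|B\|$. So $B$ is determined by the entries $\ip{\bp P'}{B\bs P}$ with $|P|,|P'|\le\ell$.

Since $B$ commutes with permutations of the sites, such an entry depends only on $\sigma$, $\pi$, and the number of sites at which $(P_i,P_i')$ takes each nontrivial value. The space of these $B$ therefore has dimension at most $(k!)^2(\ell+1)^{d^2}$. This dimension is the number of distinct eigenvalues in $[0,\cE(x)]$.

Finally, take $x=1$. Since $c_0=0$, \eqref{eq:rec} gives $b_1\le b_2$. By \eqref{eq:agmon} and \eqref{eq:geom}, $\sum_{l=2}^Lb_l\to0$. Together with (b), this shows that $\|(1-S_0)\Pi_1\|<1$. Hence $\operatorname{rank}\Pi_1\le k!=\dim\ker H$.
\end{proof}

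\section{Flattening and a general upper bound}\label{sec:flat}
The estimates of Section \ref{sec:local} hold in $L^2$, whereas an input density can have $L^2$ norm as large as $2^{kn/2}$. We now show that $O(n)$ gates reduce this norm to $e^{\eps n}$, and that this is flat enough.

\subsection{Removing the peaks}
As in \cite{CQS}, we split the configuration at a threshold. The part above the threshold has small support, which forces it to dissipate quickly, as in a Nash inequality.

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there exists $s_0$ such that, for all large $n$, all $s\ge s_0$ and all densities $\rho\in\cA\otimes\cA$,
\[
\|e^{-s\widetilde H}\rho\|_\infty\le e^{\eps n}.
\]
In particular, $\cN(e^{-sH})^2\le e^{\eps n}$.
\end{lemma}
\begin{proof}
Put $\theta=e^{\eps n/3}$, and choose $p\ge2$ with $4^{kn/p}\le\theta$. Choose $\delta$ so small that, with $L=\lfloor\delta n\rfloor$, the number of quadruples $(\sigma,\pi,P,P')$ with $|P|,|P'|\le L$ is at most $\theta^{1/2}$. Both choices depend only on $k$ and $\eps$. Taking the tensor square of the inequality in Lemma \ref{lem:macro}, we get
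\begin{equation}\label{eq:double}
c_*^2\le\frac{k!+1}n\,\widetilde H+S_L\otimes S_L .
\end{equation}

Let $\rho_s=e^{-s\widetilde H}\rho$ and $Y=\rho_s^{p/2}$. Split $Y=Y^++Y^-$, where $Y^+=Y\,\IND\{\rho_s>\theta\}$. By Markov's inequality, the support of $Y^+$ has trace at most $1/\theta$. Hence $\|Y^+\|_1^2\le\theta^{-1}\|Y\|_2^2$. The matrices $\bs P\otimes\bp P'$ are unitary, so
\[
\ip{Y^+}{(S_L\otimes S_L)Y^+}=\sum_{\sigma,\pi,P,P'}|\ip{\bs P\otimes\bp P'}{Y^+}|^2\le\theta^{-1/2}\|Y\|_2^2 .
\]
As long as $\|\rho_s\|_p\ge\theta^2$, we also have $\|Y^-\|_2^2\le\theta^p\le\theta^{-p}\|Y\|_2^2$. In that case \eqref{eq:double} gives $\ip Y{\widetilde HY}\ge cn\|Y\|_2^2$, with $c=c(k,\eps)>0$.

Write $\rho_s=\sum_ar_ae_a$ in terms of its spectral projections. Let $\widetilde\Gamma$ be one of the maps $\Gamma_{ii'}\otimes\id$ or $\id\otimes\Gamma_{ii'}$. For real functions $f,g$,
\[
\ip{f(\rho_s)}{(1-\widetilde\Gamma)g(\rho_s)}=\frac12\sum_{a,b}\ip{e_a}{\widetilde\Gamma e_b}\big(f(r_a)-f(r_b)\big)\big(g(r_a)-g(r_b)\big),
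\]
and the weights $\ip{e_a}{\widetilde\Gamma e_b}$ are nonnegative. We may thus apply the scalar Stroock--Varopoulos inequality $p(r^{p-1}-\tilde r^{p-1})(r-\tilde r)\ge2(r^{p/2}-\tilde r^{p/2})^2$, which yields
\[
-\frac d{ds}\tr\rho_s^p=p\,\ip{\rho_s^{p-1}}{\widetilde H\rho_s}\ge2\ip Y{\widetilde HY}.
\]
So $\tr\rho_s^p$ is non-increasing, and it decays at exponential rate at least $2cn$ until $\|\rho_s\|_p\le\theta^2$. Its initial value is at most $4^{knp}$, so this happens by time $s_0=kp\log4/(2c)$. From then on, $\|\rho_s\|_\infty\le4^{kn/p}\|\rho_s\|_p\le\theta^3$.

The last claim is the case $\rho=K(\id)$, by \eqref{eq:kernel}.
\end{proof}

The next lemma complements \eqref{eq:tree1}. It gives no rate in $s$, but it holds up to levels of order $n$.

\begin{lemma}\label{lem:level-flat}
For every $\eps>0$ there exist $\delta,s_0>0$ such that, for all large $n$,
\[
\cN(Q_le^{-sH})\le\eps^lw(l),\qquad0\le l\le\delta n,\quad s\ge s_0 .
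\]
\end{lemma}
\begin{proof}
The case $l=0$ is trivial. For $l\ge1$, by \eqref{eq:KQ} we must bound $|\tr(\rho_sK(Q_l))|$, where $\rho_s=e^{-s\widetilde H}\rho$ and $\rho$ is any density. The $\xi_i$ commute. Under the trace they are independent, centered, and bounded by $d$.

Fix $a>0$. By Hoeffding's inequality and Lemma \ref{lem:flat}, if $s_0$ is large, the event $|\sum_i\xi_i|>an$ has probability at most $e^{-a^2n/(4d^2)}$ in the state $\rho_s$. On this event we use the trivial bound $|K(Q_l)|\le(edn/l)^l$.

On the complement, we use that $K(Q_l)$ is the coefficient of $z^l$ in $\prod_i(1+z\xi_i)$. Since $|1+z\xi_i|\le\exp(\xi_i\operatorname{Re}z+\frac12d^2|z|^2)$, Cauchy's estimate on the circle $|z|=l/(an)$ gives
\[
|K(Q_l)|\le\Big(\frac{an}l\Big)^l\exp\Big(l+\frac{d^2l^2}{2a^2n}\Big)\le\Big(\frac{e^2an}l\Big)^l,
\]
provided that $\delta\le2a^2/d^2$. As $n\ge l/\delta$, we obtain
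\[
\cN(Q_le^{-sH})^2\le w(l)^2\big(e^2a+ed\,e^{-a^2/(4d^2\delta)}\big)^l .
\]
It remains to take first $a$ and then $\delta$ small.
\end{proof}

\subsection{A general upper bound}
We now fix the constants. Apply Lemma \ref{lem:level-flat} with $\eps=1/(2C_0)$, and decrease $\delta$ so that Proposition \ref{pr:local} applies. This determines $L$, $\delta_1$ and $\delta_2$. Then increase $s_0$ so that $\cN(e^{-sH})\le e^{\delta_2n/2}$ for $s\ge s_0$, which is possible by Lemma \ref{lem:flat}. All these constants depend only on $k$.

For $-1\le\ell\le L$, write $1-S_\ell=\sum_\sigma\sum_{\ell<l\le L}Q_{\sigma,l}+(1-S_L)$. By Lemma \ref{lem:norm}(a),
\[
\cN(\Pi_xQ_{\sigma,l}e^{-sH})\le\|\Pi_xQ_{\sigma,l}\|\,\cN(Q_le^{-sH})\le2^{-l}w(x).
\]
Therefore, for $x\le\delta_1n$ and $s\ge s_0$,
\begin{equation}\label{eq:key}
\cN\big(\Pi_x(1-S_\ell)e^{-sH}\big)\le k!\,2^{-\ell}w(x)+e^{-\delta_2n/2}.
\end{equation}
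Taking $\ell=-1$ and $s=s_0$, we find
\begin{equation}\label{eq:proj}
\cN(\Pi_x)\le e^{s_0\cE(x)}\,\cN(\Pi_xe^{-s_0H})\le C^{x+1}w(x).
\end{equation}

\begin{lemma}\label{lem:upper}
Put $\lambda_n=ne^{-12t/(5n)}$.
\begin{enumerate}
\item[(a)] If $\lambda_n$ is bounded, then $\displaystyle\lim_{x\to\infty}\limsup_{n\to\infty}\cN(M^t(1-\Pi_x))=0$.
\item[(b)] If $\lambda_n\le1$, then $\cN(M^t-M^\infty)^2\le C\lambda_n^{1-9/\sqrt n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=\cE(x)$ be an eigenvalue of $H$ with $0<x\le\delta_1n$, and put $\bar x=E/\gamma\in[\frac56x,x]$. On the corresponding eigenspace, $M^t\le e^{-2tE/n}=(\lambda_n/n)^{\bar x/2}$. We have $x-\bar x=\frac{25}3x\sqrt{x/n}$, and $\sqrt{x/n}\,\log(n/x)$ is bounded. Hence $w(x)\le C^x(n/\bar x)^{\bar x/2}$, and \eqref{eq:proj} gives
\begin{equation}\label{eq:term}
\cN\big(M^t\,\IND\{H=E\}\big)\le C\,(C\lambda_n/\bar x)^{\bar x/2}.
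\end{equation}
For the rest of the spectrum, $\cE(\delta_1n)\ge\delta_1n/2$ gives
\[
\cN(M^t(1-\Pi_{\delta_1n}))\le e^{-\delta_1t}\,\cN(\id)=e^{-\delta_1t}\,2^{kn}\le e^{-\delta_1t/2},
\]
because $t/n\to\infty$ in both cases.

By Proposition \ref{pr:local}(c), the number of eigenvalues grows only polynomially in $x$. Summing \eqref{eq:term} thus proves (a). Every nonzero eigenvalue has $\bar x\ge\cE(1)/\gamma\ge1-9/\sqrt n$, so the same sum proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{pr:uniform}}
The matrix $\Sigma=\sum_\sigma\bs\otimes\bs$ is $k!$ times an orthogonal projection. Since $M$ commutes with each $\Lambda_\sigma$, \eqref{eq:kernel} shows that the Hermitian matrices $K(M^t)$ and $K(M^\infty)$ are supported on $\operatorname{Ran}\Sigma$. By \eqref{eq:haar}, $\|K(M^\infty)-\Sigma\|_\infty\to0$. Consequently, uniformly in $t$,
\begin{equation}\label{eq:rel-kernel}
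d_{\rm rel}(t)\le\frac{1+o(1)}{k!}\,\|K(M^t-M^\infty)\|_\infty .
\end{equation}
For even $t$, the norm on the right equals $\cN(M^{t/2}-M^\infty)^2$, and Lemma \ref{lem:upper}(b) applies. Odd $t$ follow by monotonicity.\qed

\section{The limiting channel}\label{sec:proof-channel}
Here we prove Theorem \ref{th:channel}. We use three parameters: an integer $m\ge1$, a time $s\ge s_0$ with $z:=\sqrt\lambda\,e^{\gamma s}\ge1$, and an integer $\ell>m$. The limits are taken in the order
\[
n\to\infty,\qquad\ell\to\infty,\qquad s\to\infty,\qquad m\to\infty .
\]
A quantity is called \emph{negligible} if its iterated limit superior is zero. Constants may now depend on $\lambda$, and their dependence on $m$ and $s$ is shown by subscripts.

By Lemma \ref{lem:upper}(a), we may replace $M^t$ by
\[
M^t\Pi_{m+1/2}=Be^{-sH},\qquad B=M^te^{sH}\Pi_{m+1/2}.
\]
By Proposition \ref{pr:local}(c), $B$ involves at most $C_m$ eigenvalues of $H$. Since $t=O(n\log n)$, its value at $E=\cE(x)$ is, uniformly in $x\le m+\frac12$,
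\begin{equation}\label{eq:B}
(1-2E/n)^te^{sE}=(1+o(1))\,(z/\sqrt n)^x .
\end{equation}
We shall repeatedly use the bound $w(x)\le2n^{x/2}$.

\subsection{High levels}
Applying \eqref{eq:key} to each eigenvalue, we get
\[
\limsup_{n\to\infty}\cN\big(B(1-S_\ell)e^{-sH}\big)\le C_{m,s}\,2^{-\ell}.
\]
By Proposition \ref{pr:local}(a) and \eqref{eq:B}, $\|BQ_{\sigma,l}\|\le C_m\,z^{m+1/2}C_0^l/w(l)$. Together with \eqref{eq:tree1}, this gives, for $s$ large,
\[
\limsup_{n\to\infty}\cN\big(B(S_\ell-S_m)e^{-sH}\big)\le C_m\,z^{m+1/2}\sum_{l>m}(Ce^{-\gamma s})^l\le C_m\,e^{-\gamma s/2}.
\]
Both terms are negligible, and we are left with $BS_me^{-sH}$.

\subsection{Low levels}
We claim that, for $0\le l\le m$,
\begin{equation}\label{eq:claim}
\limsup_{n\to\infty}\big\|n^{l/2}BQ_l-z^l\Theta_l\big\|\le C_m\,z^{l-1/4}.
\end{equation}
For $l=0$ we have $BQ_0=Q_0=\Theta_0$. Let $l\ge1$. By Proposition \ref{pr:local}(a) and \eqref{eq:B}, the eigenvalues with $x\le l-\frac14$ contribute at most $C_mz^{l-1/4}$ to $n^{l/2}BQ_l$. Write $f(H)$ for the part of $n^{l/2}B$ with $x>l-\frac14$. By \eqref{eq:B}:
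\begin{itemize}
\item $0\le f\le C_{m,s}\,n^{1/8}$ everywhere;
\item $f(E)=z^l+o(1)$ uniformly for $|E-\gamma l|\le n^{-1/4}$;
\item $f(E)=o(1)$ uniformly for $E>\gamma l+\eta$.
\end{itemize}
The first estimate of Lemma \ref{lem:modes} gives $\|\IND\{|H-\gamma l|>n^{-1/4}\}\Theta_l\|=O(n^{-1/4})$. Hence $\|(f(H)-z^l)\Theta_l\|\to0$. The second estimate gives $\|f(H)(Q_l-\Theta_l)\|\to0$. This proves \eqref{eq:claim}.

The operator in \eqref{eq:claim} is unchanged by right multiplication by $Q_l$. So Lemma \ref{lem:norm}(a) and \eqref{eq:tree1} yield
\[
\limsup_{n\to\infty}\cN\Big(\big(BQ_l-(z/\sqrt n)^l\Theta_l\big)e^{-sH}\Big)\le C_m\,e^{-\gamma s/4}.
\]
Since $B$ and $H$ commute with $\Lambda_\sigma$, we have shown that $M^t$ differs by a term of negligible $\cN$-norm from $\sum_\sigma\Lambda_\sigma D'\Lambda_\sigma^{-1}$, where
\[
D'=\sum_{l\le m}(z/\sqrt n)^l\,\Theta_le^{-sH}=\sum_{|\alpha|\le m}\kb{Y_\alpha}{e^{\gamma s|\alpha|}e^{-sH}O_\alpha},\qquad Y_\alpha=(\lambda/n)^{|\alpha|/2}\nu_\alpha O_\alpha .
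\]

\subsection{Resummation}
We have $\|Y_\alpha\|_2^2\le\lambda^{|\alpha|}/\alpha!$. By \eqref{eq:tree2} and Lemma \ref{lem:norm}(c), we may replace $D'$, at a negligible cost, by
\[
D''=\sum_y\Big|\sum_{|\alpha|\le m}\varphi_\alpha(y)Y_\alpha\Big\rangle\Big\langle F_y\Big| .
\]
Expanding the product in \eqref{eq:rho} gives $\rho_y=\sum_\alpha\varphi_\alpha(y)Y_\alpha$. By \eqref{eq:max}, $\|Q_l\rho_y\|_2^2\le(\kappa\lambda)^l/l!$. Using Lemma \ref{lem:norm}(c) once more,
\[
\cN\Big(D''-\sum_y\kb{\rho_y}{F_y}\Big)^2\le\sum_{l>m}\frac{(\kappa\lambda)^l}{l!},
\]
which is negligible. Hence $\cN(M^t-D_\lambda)$ is negligible. It does not depend on $\ell$, $s$ or $m$, so it tends to zero.\qed

\section{Cutoff profiles}\label{sec:profiles}
Throughout this section $\lambda=e^{-\beta}$. Both lower bounds use the density $X_0=2^{kn}\kb00$, where $|0\rangle$ is the all-zero vector of the $kn$ qubits. This vector is fixed by every $\bs$, and it produces the outcome $y^*$ with probability one. Therefore
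\begin{equation}\label{eq:test}
D_\lambda X_0=\sum_\sigma\bs\rho_{y^*}.
\end{equation}

\subsection{Proof of Theorem \ref{th:rel}}
By monotonicity, it suffices to consider even times $2t$ with $ne^{-12t/(5n)}\to\lambda$. By Lemma \ref{lem:norm}(a) and (c), $\cN(D_\lambda)$ is bounded. Theorem \ref{th:channel} and Lemma \ref{lem:norm}(b) then show that, up to $o(1)$ in operator norm, $K(M^{2t})$ equals
\[
K(D_\lambda^*D_\lambda)=\sum_{\sigma,\pi}(\bs\otimes\bp)\sum_{y,y'}\ip{\bp\rho_{y'}}{\bs\rho_y}\,F_y\otimes F_{y'} .
\]
The family $(F_y\otimes F_{y'})$ is a measurement, so the norm of each inner sum is at most the largest modulus of its coefficients. For $\sigma\ne\pi$, this is at most $(\frac12+o(1))^n$. For $\sigma=\pi$, the coefficients are $(1+\frac\lambda n\ip{a(y')}{a(y)})^n$. By \eqref{eq:max}, these differ from $1$ by at most $e^{\kappa\lambda}-1$. Hence
\[
\|K(M^{2t})-\Sigma\|_\infty\le k!\,(e^{\kappa\lambda}-1)+o(1),
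\]
and the upper bound follows from \eqref{eq:rel-kernel}.

For the lower bound, the definition of $d_{\rm rel}$, together with \eqref{eq:haar} and \eqref{eq:test}, gives
\[
1+d_{\rm rel}(2t)\ge\frac{\ip{X_0}{M^{2t}X_0}}{\ip{X_0}{M^\infty X_0}}=\frac{\|D_\lambda X_0\|_2^2+o(1)}{k!+o(1)}\longrightarrow e^{\kappa\lambda}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{th:add}}
Put $g_y=|\rho_y-1|$ and $\Psi(\theta)=4\Phi(\theta/2)-2$. The function $\Psi$ is increasing.

\begin{lemma}\label{lem:clt}
Uniformly in $y$, we have $\tr g_y=\Psi(\sqrt\lambda\,\|a(y)\|_2)+o(1)$, and $\tr(\bs g_y)=o(1)$ for every $\sigma\ne1$.
\end{lemma}
\begin{proof}
Under the trace, the copies of $a(y)$ at the $n$ sites are bounded, centered, i.i.d.\ classical random variables, and $\rho_y$ is a function of them. By compactness, we may assume that $\sqrt\lambda\,\|a(y)\|_2$ converges to some $\theta$. By the central limit theorem, $\log\rho_y$ converges in law to $\theta Z-\theta^2/2$, with $Z$ standard Gaussian. Since $\|\rho_y\|_2^2\le e^{\kappa\lambda}$, we get $\tr g_y\to\E|e^{\theta Z-\theta^2/2}-1|=\Psi(\theta)$.

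For a function $g$ of these variables, $\sum_ll\|Q_lg\|_2^2$ is the sum over $i$ of the mean conditional variance of $g$ in the $i$-th variable. Composition with a $1$-Lipschitz map does not increase variances. So
\[
\sum_ll\|Q_lg_y\|_2^2\le\sum_ll\|Q_l\rho_y\|_2^2\le\kappa\lambda e^{\kappa\lambda}.
\]
Thus the part of $g_y$ above level $L$ has $L^2$ norm $O(n^{-1/2})$. By Lemma \ref{lem:macro}, the remaining part has an exponentially small inner product with $\bs^{-1}$.
\end{proof}

Let $t=\lfloor\frac5{12}n(\log n+\beta)\rfloor$ and $D=D_\lambda-\sum_\sigma\kb\bs\bs$. By Theorem \ref{th:channel}, \eqref{eq:haar} and Lemma \ref{lem:norm},
\[
2\,d_{\rm add}(t)=\|D\|_\diamond+o(1).
\]
We have $K(D)=\Sigma G$ and $-G^+\le G\le G^+$, where
\[
G=\sum_yF_y\otimes(\rho_y-1),\qquad G^+=\sum_yF_y\otimes g_y .
\]
Conjugation by $\bs$ acts on $F_y$ and on $\rho_y$ by the same permutation of the coordinates of $y$. Hence $G$ and $G^+$ commute with $\Sigma\ge0$, and $-\Sigma G^+\le K(D)\le\Sigma G^+$. By Lemma \ref{lem:norm}(d), Lemma \ref{lem:clt} and \eqref{eq:max},
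\[
\|D\|_\diamond\le\Big\|\sum_\sigma\bs\sum_y\tr(\bs g_y)F_y\Big\|_\infty\le\max_y\tr g_y+o(1)\le\Psi(\sqrt{\kappa\lambda})+o(1).
\]
Conversely, $\sum_\sigma\bs\ge0$ commutes with $\rho_{y^*}$. So \eqref{eq:test} and Lemma \ref{lem:clt} give
\[
\|D\|_\diamond\ge\|DX_0\|_1=\sum_\sigma\tr(\bs g_{y^*})=\Psi(\sqrt{\kappa\lambda})+o(1).
\]
Therefore $d_{\rm add}(t)\to\frac12\Psi(\sqrt{\kappa\lambda})$, as claimed.\qed

\appendix
\section{Proof of Lemma \ref{lem:norm}}\label{app}
Below, $a$ and $b$ range over the positive semidefinite elements of $\cA$ with $\|a\|_2=\|b\|_2=1$. We use the standard formula
\begin{equation}\label{eq:diamond}
\|D\|_\diamond=\sup_{a,b}\|(a\otimes1)K(D)(b\otimes1)\|_1,
\end{equation}
in which one may take $a=b$ if $K(D)$ is Hermitian \cite[Section 3.3]{Wat}.

\smallskip\noindent
(a) Put $X_P=\overline{D^*P}$. Then $K(D)=\sum_PX_P\otimes P$ and $K(D^*D)=\sum_PX_P\otimes\overline{X_P}$. The latter is the matrix of the completely positive map $\Xi(b)=\sum_PX_PbX_P^*$, so $\cN(D)^2=\|\Xi\|$. By the Perron--Frobenius theorem, $\Xi^*\Xi$ has a positive semidefinite top eigenvector. Hence
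\[
\cN(D)^2=\sup_{a,b}\,\ip a{\Xi(b)}=\sup_{a,b}\big\|(a^{1/2}\otimes1)K(D)(b^{1/2}\otimes1)\big\|_2^2 .
\]
This shows that $\cN$ is a norm. Since $K(BD)=(\id\otimes B)K(D)$, it also gives $\cN(BD)\le\|B\|\,\cN(D)$. H\"older's inequality with exponents $4,2,4$, applied in \eqref{eq:diamond}, gives $\|D\|_\diamond\le\cN(D)$. The invariance under $\Lambda_\sigma$ follows from \eqref{eq:kernel}.

\smallskip\noindent
(b) By polarization, $4D^*D'=\sum_{\zeta^4=1}\bar\zeta\,(D+\zeta D')^*(D+\zeta D')$. So $\|K(D^*D')\|_\infty\le(\cN(D)+\cN(D'))^2$. Now rescale $D$ and $D'$ to have equal norms.

\smallskip\noindent
(c) For $D=\kb YX$ we have $K(D^*D)=\|Y\|_2^2\,\overline X\otimes X$. For $D=\sum_y\kb{Y_y}{F_y}$ we have
\[
K(D^*D)=\sum_{y,y'}\ip{Y_{y'}}{Y_y}\,\overline{F_y}\otimes F_{y'} .
\]
The matrices $\overline{F_y}\otimes F_{y'}$ form a measurement, so the norm of this sum is at most the largest modulus of its coefficients.

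\smallskip\noindent
(d) If $-Z\le Y\le Z$, then $\|Y\|_1\le\tr Z$. Hence $\|(a\otimes1)K(D)(a\otimes1)\|_1\le\tr(a^2\tr_2G)\le\|\tr_2G\|_\infty$, and \eqref{eq:diamond} concludes the proof.\qed

\end{document}
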